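\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\minor}{\preccurlyeq}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:uqw}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mainstatement}{%
  Let $\CCC$ be a nowhere dense class of graphs and let $r\in\N$. There are a
  polynomial~$p_r$ and a number $s(r)$ with the following property. Whenever
  $m\in\N$, $G\in\CCC$ and $A\subseteq V(G)$ satisfy $|A|\geq p_r(m)$, there are
  sets $S\subseteq V(G)$ and $B\subseteq A\setminus S$ such that $|S|\leq s(r)$,
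  $|B|\geq m$ and $B$ is $r$-independent in $G-S$.

  More precisely, if $r\geq 1$, $c\geq 2$ and $K_c\not\minor_r G$ for all
  $G\in\CCC$, then one can take
  \[ s(r)=c-2\qquad\text{and}\qquad
     p_r(m)=(rc^3)^{r^{c-1}}\cdot m^{1+r+\dots+r^{c-2}}. \]
  If $G$ has $n$ vertices and $e$ edges, then $S$ and $B$ can be computed in time
  $\Oof(r\cdot c\cdot(n+e))$, which is $\Oof(r\cdot c\cdot n^{1+\epsilon})$ for
  every fixed $\epsilon>0$.}

\begin{document}
\title{A Short Proof of Polynomial Wideness Bounds for\\ Nowhere Dense Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms on nowhere dense classes of graphs rely on \emph{uniform
quasi-wideness}: every large set of vertices has a large subset whose elements
are pairwise far apart once a bounded number of vertices is deleted. Kreutzer,
Rabinovich and Siebertz used stability theory to show that the first set need
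only be polynomially larger than the second. The later combinatorial proofs,
like theirs, increase the distance between the chosen vertices in stages.

We give a proof of about one page which keeps the distance fixed and uses only
breadth-first search and greedy choice. A large set contains either many
vertices that are far apart or the leaves of a large subdivided star. In the
second case we delete the centre of the star and continue with its leaves.
After $c-1$ repetitions the stars would contain $K_c$ as a shallow minor. The
argument gives an explicit polynomial, the optimal number of deleted vertices
and an algorithm that runs in linear time for fixed parameters.
\end{abstract}

\section{Introduction}

In the \textsc{Distance-$r$ Dominating Set} problem we are given a graph $G$
and a number $k$, and we ask whether $k$ balls of radius $r$ suffice to cover
$G$. Any $k+1$ vertices with pairwise distances greater than $2r$ show that the
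answer is negative. Even a large tree need not contain such vertices, as the
example of a star shows. In sparse graphs, however, they appear as soon as a
few vertices are removed, and an algorithm can treat these few vertices
separately. The natural setting for this idea is that of the nowhere dense
classes of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM10,NOdM11}, which
include all classes with an excluded minor or topological minor.

Formally, the complete graph $K_c$ is a \emph{depth-$r$ minor} of $G$, in
symbols $K_c\minor_r G$, if $G$ has $c$ vertex disjoint connected subgraphs of
radius at most $r$, every two of which are joined by an edge. A set of vertices
is \emph{$r$-independent} if the distance between any two of its elements
exceeds~$r$.

\begin{definition}
  We call a class $\CCC$ of graphs \emph{nowhere dense} if for each $r\in\N$
  there is a number $c$ such that no graph in $\CCC$ has $K_c$ as a depth-$r$
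  minor.
\end{definition}

\begin{definition}
  We call $\CCC$ \emph{uniformly quasi-wide}, with \emph{margins}
  $N\colon\N\times\N\to\N$ and $s\colon\N\to\N$, if the following holds for all
  $r,m\in\N$ and $G\in\CCC$. For each set $A$ of at least $N(r,m)$ vertices of
  $G$, one can delete at most $s(r)$ vertices so that $m$ of the remaining
  vertices of $A$ are $r$-independent in the remaining graph.
\end{definition}

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM10,NOdM11}]
  \label{thm:equiv}
  The nowhere dense classes are exactly the uniformly quasi-wide classes.
\end{theorem}

Uniform quasi-wideness was introduced by Dawar~\cite{Dawar10}. It underlies the
fixed-parameter algorithms for domination problems~\cite{DK09} and for
first-order model-checking~\cite{GKS17} on nowhere dense classes. The original
proof of Theorem~\ref{thm:equiv} follows Kreidler and Seese~\cite{KS98} and
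Atserias, Dawar and Kolaitis~\cite{ADK06}. It applies Ramsey's theorem
repeatedly and gives an enormous margin $N$.

Kreutzer, Rabinovich and Siebertz~\cite{KRS} proved that $N(r,m)$ can be taken
to be polynomial in $m$. If $K_c$ is excluded as a depth-$r$ minor, their
theorem deletes at most $c$ vertices and comes with an algorithm of running
time $\Oof(r\cdot c\cdot|A|^{c+1}\cdot n^{1+\epsilon})$. Their proof extracts
indiscernible sequences and depends on the stability of nowhere dense classes.
Pilipczuk, Siebertz and Toru\'nczyk~\cite{PST18} then found a combinatorial
proof, still modelled on stability theory. It gives a polynomial of degree
$(4c+1)^{2rc}$ when $K_c$ is excluded at depth $\lfloor 9r/2\rfloor$.

The simplest earlier proof that we know of is contained in recent work of
Filtser, Le, M\"ahlmann, Pilipczuk and Pilipczuk~\cite{FLMPP26} on fat minors.
They replace the branching index argument of~\cite{PST18} by an extremal
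argument, drawing on a density theorem of Alon, Krivelevich and
Sudakov~\cite{AKS03}. All of these proofs have the same outline. They start
from a set that is independent at a small radius and enlarge the radius in
rounds, and the real work lies in the lemma that carries out one round.

\paragraph{Our contributions.}
We show that no such rounds are needed. In Section~\ref{sec:uqw} we prove the
main theorem of~\cite{KRS} in the following slightly stronger form.

\begin{theorem}\label{thm:uqw}
\mainstatement
\end{theorem}

Together with Theorem~\ref{thm:equiv} this gives the following.

\begin{corollary}[\cite{KRS}]
  Every uniformly quasi-wide class has margins $N$ and $s$ such that $N(r,m)$
  is a polynomial in $m$ for each fixed $r$.
\end{corollary}

The proof works at radius $r$ throughout. We choose a maximal $r$-independent
subset of $A$. If it is too small, then a breadth-first search from it has a
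vertex with many children, and this vertex is the centre of a \emph{fan} of
short paths into $A$. We delete the centre, replace $A$ by the ends of the fan
and try again. The fans found in different steps may cross each other. However,
a vertex lies on at most one leg of each fan, and this is enough to pick
greedily the disjoint pieces of a clique minor. We use no Ramsey theorem, no
density theorem and no auxiliary contracted graphs. The only result we quote in
the proof is the bound on the number of edges, which serves to express the
running time in terms of $n$.

The ingredients have precedents. Lemma~\ref{lem:fan} is a bounded-depth form of
the familiar star-comb argument, see~\cite{Diestel}. A similar descent in trees
of bounded height serves as an example in~\cite{Ele26}. Collecting vertices one
at a time while shrinking their common neighbourhood is a step in each round of
the classical proofs~\cite{ADK06,NOdM11}. Joret, Micek, Ossona de Mendez and
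Wiechert~\cite{JMOW} collect the branch vertices of a subdivided clique in a
related way in cover graphs of posets. Our contribution is the observation that
doing this with whole fans proves the theorem in one pass.

For completeness, Section~\ref{sec:kernel} derives the second main result
of~\cite{KRS} from Theorem~\ref{thm:uqw} by known arguments, again without
stability theory.

\begin{theorem}[\cite{KRS}]\label{thm:kernel}
  If $\CCC$ is nowhere dense and $r\geq 1$, then \textsc{Distance-$r$
  Dominating Set} has a polynomial kernel on $\CCC$.
\end{theorem}

\section{Fans and Shallow Minors}\label{sec:fans}

\paragraph{Graphs.}
Graphs are finite, simple and undirected, and our notation follows
\cite{Diestel}. The length of a path is its number of edges. The \emph{ball}
$N_r(v)$ consists of the vertices $u$ with $\dist(u,v)\leq r$. In this section
$r\geq 1$.

\paragraph{Fans.}
Let $F$ be a set of vertices and let $v\notin F$ be a vertex. An \emph{$r$-fan}
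from $v$ to $F$ consists of a path of length at most $r$ from $v$ to each
$a\in F$, such that any two of these paths share only $v$. Removing $v$ from
the path to $a$ leaves the \emph{leg} ending in $a$. Thus the legs of a fan are
pairwise disjoint, and each of them has at most $r$ vertices and contains a
neighbour of $v$. An $r$-fan to $F$ contains an $r$-fan to every subset of $F$.

\begin{lemma}\label{lem:fan}
  Let $m,d\geq 1$ and let $A$ be a set of at least $m\cdot d^r$ vertices of a
  graph $G$. Then $A$ has an $r$-independent subset of size at least $m$, or
  $G$ contains an $r$-fan from some vertex to a subset of $A$ of size at
  least~$d$.
\end{lemma}

\begin{proof}
  Let $I$ be a maximal $r$-independent subset of $A$ and assume that $|I|<m$.
  By maximality, every vertex of $A$ has distance at most $r$ from $I$. Take a
  breadth-first search forest with root set $I$ and keep only the vertices of
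  $A$ and their ancestors. The resulting forest contains $A$, has height at
  most $r$, and all its leaves lie in $A$.

  If every vertex had fewer than $d$ children, then each of the $|I|$ trees
  would have at most $1+(d-1)+\dots+(d-1)^r\leq d^r$ vertices, contradicting
  $|A|\geq m\cdot d^r$. So some vertex $v$ has at least $d$ children. Walking
  from $v$ through each child down to a leaf gives the fan.
\end{proof}

\paragraph{Fans with common ends.}
In the next lemma, different fans may intersect arbitrarily, and the centre of
one fan may lie on a leg of another.

\begin{lemma}\label{lem:clique}
  Let $c\geq 2$, let $v_1,\dots,v_{c-1}$ be distinct vertices of a graph $G$
  and let $F$ be a set of at least $rc^3$ vertices. If $G$ contains an $r$-fan
  from each $v_i$ to $F$, then $K_c\minor_r G$.
\end{lemma}

\begin{proof}
  For $a\in F$ let $X_a$ be the union of the $c-1$ legs ending in $a$. This
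  subgraph has at most $(c-1)r$ vertices, has radius at most $r-1$ around $a$,
  and contains a neighbour of every $v_i$. A vertex of $G$ lies on at most one
  leg of each fan, and hence in at most $c-1$ of the subgraphs $X_a$.

  We choose $a_1,\dots,a_c\in F$ one after the other so that $X_{a_j}$ avoids
  \[ U_j=\{v_1,\dots,v_{c-1}\}\cup V(X_{a_1})\cup\dots\cup V(X_{a_{j-1}}). \]
  This is possible because $|U_j|\leq (c-1)+(c-1)^2r\leq rc^2$, so that $U_j$
  meets $X_a$ for at most $(c-1)rc^2<|F|$ vertices $a\in F$.

  For $i<c$ let $H_i$ be $X_{a_i}$ together with $v_i$ and an edge from $v_i$
  to $X_{a_i}$, and let $H_c=X_{a_c}$. These $c$ subgraphs are disjoint and
  have radius at most $r$. For $i<j$, the vertex $v_i$ of $H_i$ has a neighbour
  in $X_{a_j}\subseteq H_j$. Hence $K_c\minor_r G$.
\end{proof}

\section{Polynomial Bounds on Uniform Quasi-Wideness}\label{sec:uqw}

We recall the main theorem and deduce it from the two lemmas.

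\begin{restated}
\mainstatement
\end{restated}

\begin{proof}
  If $r=0$ or $m=0$, then $S=\emptyset$ and $B=A$ will do, with $p_0(m)=m$. So
  let $r,m\geq 1$ and fix $c\geq 2$ such that $K_c\not\minor_r G$ for all
  $G\in\CCC$. Put
  \[ d_{c-1}=rc^3\qquad\text{and}\qquad d_i=m\cdot d_{i+1}^{\,r}
     \quad\text{for } i=c-2,\dots,0, \]
  so that $d_0=p_r(m)$. Let $A_0=A$. For $i=0,\dots,c-2$ in turn, suppose that
  we have found vertices $v_1,\dots,v_i$ and a set $A_i\subseteq A$ of at least
  $d_i$ vertices of $G_i=G-\{v_1,\dots,v_i\}$. Apply Lemma~\ref{lem:fan} to
  $A_i$ in $G_i$ with $d=d_{i+1}$.
  \begin{itemize}
  \item If it returns an $r$-independent set $B$, we are done with
    $S=\{v_1,\dots,v_i\}$.
  \item Otherwise it returns an $r$-fan from a vertex $v_{i+1}$ of $G_i$ to a
    set $A_{i+1}\subseteq A_i\setminus\{v_{i+1}\}$ of size at least $d_{i+1}$,
    and we continue.
  \end{itemize}
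  If the first case never occurs, then each of the distinct vertices
  $v_1,\dots,v_{c-1}$ has an $r$-fan in $G$ to $A_{c-1}$. As
  $|A_{c-1}|\geq rc^3$, Lemma~\ref{lem:clique} gives $K_c\minor_r G$, a
  contradiction. This proves that $S$ and $B$ exist.

  \medskip
  The algorithm follows the proof and applies Lemma~\ref{lem:fan} at most $c-1$
  times. Once the maximal $r$-independent set $I$ is known, the forest and the
  fan are found in time $\Oof(n+e)$. To compute $I$, start with $I=\emptyset$
  and maintain the labels $\delta(u)=\min\{r+1,\dist_{G_i}(u,I)\}$. Scan $A_i$
  and add a vertex $a$ to $I$ whenever $\delta(a)=r+1$. Then update the labels
  by a breadth-first search from $a$ that enters a vertex only if it lowers its
  label. This is correct: the old labels of adjacent vertices differ by at most
  one, so if the label of $u$ must be lowered, then so must all labels on a
  shortest path from $a$ to $u$. Every vertex is entered at most $r+1$ times,
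  so $I$ is found in time $\Oof(r\cdot(n+e))$.

  Finally, for every nowhere dense class and every fixed $\epsilon>0$, the
  $n$-vertex graphs in the class have $\Oof(n^{1+\epsilon})$
  edges~\cite{NOdM11}.
\end{proof}

\section{A Polynomial Kernel for \textsc{Distance-$r$ Dominating Set}}
\label{sec:kernel}

A \emph{polynomial kernel} is a polynomial time algorithm that turns an
instance $(G,k)$ into an equivalent instance of size polynomial in $k$. As
in~\cite{KRS}, the output graph need not belong to $\CCC$. We say that $D$
\emph{$r$-dominates} $Z$ if the balls $N_r(v)$ with $v\in D$ cover $Z$. The
reduction below is that of~\cite{KRS}, which builds on Dawar and
Kreutzer~\cite{DK09} and Drange et al.~\cite{Drange16}. Both of its phases can
be based on one consequence of Theorem~\ref{thm:uqw}.

\begin{lemma}\label{lem:balls}
  Let $\CCC$ be nowhere dense and let $r\geq 1$. There is a polynomial $q$ such
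  that in every set of at least $q(m)$ vertices of a graph $G\in\CCC$ one can
  find in polynomial time a subset $B$ of size $m$ with the following property.
  Every ball $N_r(x)$ that contains two vertices of $B$ contains all of $B$.
\end{lemma}

\begin{proof}
  Let $s=s(2r)$ and $q(m)=p_{2r}((r+2)^s m)$. Theorem~\ref{thm:uqw} gives a set
  $S$ of size at most~$s$ and $(r+2)^s m$ vertices of the given set that are
  $2r$-independent in $G-S$. Among them choose a set $B$ of $m$ vertices $b$
  that agree on $\min\{r+1,\dist_G(b,t)\}$ for every $t\in S$. If $N_r(x)$
  contains two vertices of $B$, then a shortest path from $x$ to one of them,
  say $b$, contains a vertex $t\in S$. All vertices of $B$ have the same
  distance from $t$ as $b$ has, so they all lie in $N_r(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
  We first shrink the set of vertices to be dominated. Starting with $Z=V(G)$,
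  we maintain that every set of at most $k$ vertices that $r$-dominates $Z$
  also $r$-dominates $V(G)$. While $|Z|\geq q(k+2)$, take a set $B\subseteq Z$
  of size $k+2$ as in Lemma~\ref{lem:balls} and remove one vertex $b\in B$ from
  $Z$. If $k$ balls cover the other $k+1$ vertices of $B$, then one of them
  contains two, and hence contains $b$. So the invariant is preserved, and we
  end with $|Z|<q(k+2)$.

  Next we shrink the set of dominators. Let $Y$ contain one vertex $y$ for each
  distinct set $N_r(y)\cap Z$. By Lemma~\ref{lem:balls} with $m=3$, no set of
  size $q(3)$ is \emph{shattered} by the balls, that is, has all its subsets
  arise as intersections with balls. The Sauer-Shelah
  Lemma~\cite{Sauer,Shelah} says that a family of subsets of $Z$ which shatters
  no set of size $h$ has at most $\sum_{j<h}\binom{|Z|}{j}$ members. Hence
  $|Y|\leq(|Z|+1)^{q(3)}$. Let $H$ be the subgraph of $G$ formed by $Y$, $Z$
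  and a shortest path from each $y\in Y$ to each $z\in N_r(y)\cap Z$. Its size
  is polynomial in $k$, and $(G,k)$ is a positive instance if, and only if, at
  most $k$ vertices $r$-dominate $Z$ in $H$.

  Finally, obtain $H'$ from $H$ by adding vertices $w,w'$ and joining $w$ by
  new paths of length~$r$ to $w'$ and to each vertex of $H-Z$. In $H'$ the ball
  $N_r(w)$ is exactly the complement of $Z$. So if $D$ $r$-dominates $Z$ in
  $H$, then $D\cup\{w\}$ $r$-dominates $H'$. Conversely, a set that
  $r$-dominates $H'$ meets the path from $w$ to $w'$, whose vertices dominate
  nothing in $Z$. Discard these vertices, and replace every other new vertex by
  the end of its path in $H$. As paths of length at most $r$ ending in $Z$
  avoid $w$, we get a strictly smaller set that $r$-dominates $Z$ in $H$. Thus
  $(H',k+1)$ is equivalent to $(G,k)$.
\end{proof}

\section{Conclusion}

We have obtained polynomial margins for uniform quasi-wideness from two
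elementary facts about fans. The bounds lose little by this simplicity. The
value $s(r)=c-2$ is optimal for $r\geq 2$. Indeed, the complete bipartite graph
$K_{c-2,n}$ has no $K_c$ minor, and two vertices on its side of size $n$ stay at
distance two until the whole other side is deleted.

For fixed $c$, the degree of $p_r$ is $\Oof(r^{c-2})$. The lower bound of Nadara
et al.~\cite[Theorem~8.1]{Nadara} shows that degree $\Omega(r^{c-2})$ is needed
already for graphs of treewidth $c-2$, which have no $K_c$ minor. We leave open
the exact degree as a function of both $r$ and~$c$.

\end{document}
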